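\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[PRODUCTS OF QUASICONVEX SUBGROUPS]{PRODUCTS OF QUASICONVEX SUBGROUPS IN ARBITRARY
NEGATIVELY CURVED GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Call a subgroup of a word hyperbolic group $G$ thick if it contains a finite index subgroup
of each quasiconvex GFERF subgroup of $G$. We prove that, for every $G$, all products of finitely many
quasiconvex subgroups are closed in the topology defined by the thick subgroups. If $G$ is GFERF, this topology
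is the profinite one and the statement is a theorem of Minasyan. In general the profinite topology cannot be used,
even when the factors are separable: we construct a linear hyperbolic group with two separable quasiconvex
subgroups whose product is not separable. This solves a problem of Wise.
\end{abstract}

\keywords{Word Hyperbolic Groups, Profinite Topology, GFERF, Double Cosets}
\subjclass[2020]{Primary 20F67, Secondary 20E26, 22E40.}

\maketitle

\section{Introduction}

The cosets of finite index subgroups of a group $G$ form a base of its {\it profinite topology}
$\mathcal{PT}(G)$, and the closed sets of this topology are called {\it separable}. A word hyperbolic group
is GFERF if all of its quasiconvex subgroups are separable.

Free groups of finite rank are GFERF by a theorem of M. Hall. Ribes and Zalesskii \cite{RZ} showed that in these
groups even products of finitely generated subgroups are separable. Gitik \cite{Gitik1} treated products of two
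quasiconvex subgroups, one of them malnormal, in LERF hyperbolic groups. Both results are contained in
Minasyan's theorem \cite[Thm. 1.1]{Min}: {\it in a GFERF hyperbolic group every product of finitely many
quasiconvex subgroups is separable.}

This theorem has been extended to relatively hyperbolic groups by McClellan and by Minasyan and Mineh (see
\cite{MM}), to Morse local-to-global groups by Mineh and Spriano \cite{MS}, to special cube complexes by
Shepherd \cite{Shep}, and to central extensions by Mineh \cite{Mineh}. In each case the ambient group is assumed,
or known, to have many separable subgroups. However, a hyperbolic group which is not residually finite has
recently been announced in \cite{OpenAI} (see also \cite{ST}). We do not use that example, but it makes one ask
what remains of the product theorem in an arbitrary hyperbolic group.

Let us say that a subgroup $U$ {\it virtually contains} a subgroup $C$ if $|C:C\cap U|<\infty$. A subgroup of a
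hyperbolic group $G$ will be called {\it thick} if it virtually contains every quasiconvex subgroup $C\le G$ which
is GFERF as an abstract group. For instance, $C$ can be any quasiconvex free or surface subgroup. The family of
thick subgroups is closed under conjugation and finite intersections, so their cosets form a base of a group
topology $\mathcal{TT}(G)$. Our first result needs no residual assumptions on the group or on the factors.

\begin{thm} \label{thick} Let $G_1,\dots,G_s$ be quasiconvex subgroups of an arbitrary word hyperbolic group $G$.
Then $G_1G_2\cdots G_s$ is closed in $\mathcal{TT}(G)$.
\end{thm}

If $G$ is GFERF, then one can take $C=G$ in the definition. Hence $\mathcal{TT}(G)=\mathcal{PT}(G)$, and Theorem
\ref{thick} turns into Minasyan's theorem. We deduce Theorem \ref{thick} from a more precise statement.
As in \cite{hyp}, a {\it quasiconvex product} is a set $fG_1\cdots G_s$, where $f\in G$ and the $G_i$ are quasiconvex
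subgroups.

\begin{thm} \label{absorb} For a quasiconvex subgroup $C$ of a word hyperbolic group $G$ the following conditions
are equivalent.
\begin{itemize}
\item[1)] The group $C$ is GFERF.
\item[2)] Whenever a quasiconvex subgroup $J\le G$ is disjoint from a finite union $Q$ of quasiconvex products,
there is a quasiconvex subgroup $J^*\le G$ which contains $J$, virtually contains $C$ and is disjoint from $Q$.
\end{itemize}
If they hold, and $J$ and $C$ have infinite index in $G$, then $J^*$ can be chosen of infinite index.
\end{thm}

The argument for 2) $\Rightarrow$ 1) also shows that Theorem \ref{thick} would fail, already for $s=1$, if thick
subgroups were required to virtually contain any further quasiconvex subgroup. Another consequence of Theorem
\ref{absorb} is a product theorem in which the GFERF hypothesis is moved from the group to the factors.

\begin{cor} \label{envelope} Let $G_1,\dots,G_s$ be quasiconvex subgroups of a word hyperbolic group $G$, with
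$G_2,\dots,G_s$ GFERF, and let $F\subset G$ be a finite set disjoint from $P=G_1\cdots G_s$. Then there are a
quasiconvex subgroup $J\ge G_1$ and a finite set $T\subset G$ such that $P\subseteq JT$ and $F\cap JT=\emptyset$.
If all the $G_i$ have infinite index, then $J$ can be chosen of infinite index.
\end{cor}

One would like to take $J$ of finite index as soon as the factors are separable in $G$. For two factors this is
Problem 3.11 of Wise \cite{Wise}: {\it must the product of two separable quasiconvex subgroups of a residually finite
hyperbolic group be separable?} As noted in \cite{Min}, the answer is positive for GFERF groups. We show that in
general it is negative.

\begin{thm} \label{counter} There exist a torsion-free word hyperbolic group $G\le GL_9(\C)$ and separable
quasiconvex subgroups $H,K\le G$ such that $HK$ is not separable in $G$. Each of $H$, $K$ is a free product of two
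closed surface groups.
\end{thm}

The group $G$ is residually finite by Mal'cev's theorem, and $H$, $K$ are GFERF by \cite{Scott}, \cite{Burns}.
Thus the subgroup $J$ in Corollary \ref{envelope} cannot always be chosen separable, even in a linear group with
separable factors. There are also examples with both factors malnormal (Remark \ref{maln}).

Let us describe the sources of the methods. The proof of Theorem \ref{absorb} applies Minasyan's theorem inside
GFERF subgroups of $G$, so it does not give a new proof of that theorem. We enlarge $J$ by a sequence of
amalgamations of the kind studied by Gitik \cite{Gitik-pong} and Mart\'{\i}nez-Pedroza \cite{MP}. The new points are that
these amalgamations can avoid the infinite set $Q$, and that they can be iterated without any malnormality of $C$ or
separability in $J$. For free $G$ and finite $Q$, the infinite index statement is due to Ol'shanskii \cite{Olsh}.
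We deal with the deepest intersections of conjugates of $C$ first, as Agol, Groves and Manning do in
\cite[Thm. A.1]{Agol}. They separate a virtually special quasiconvex subgroup from an element in a hyperbolic
quotient where the subgroup becomes finite, and Groves and Manning \cite{GM} control products of subgroups in such
quotients. That approach uses Dehn filling and Wise's malnormal special quotient theorem, and it produces normal
subgroups instead of quasiconvex ones.

The group in Theorem \ref{counter} is a double of a cocompact lattice in $PU(2,1)$. We use the fact that Galois
conjugate varieties have the same finite coverings. This idea goes back to Serre \cite{Serre}, and it was applied to
locally symmetric varieties by Milne and Suh \cite{Milne} and by Stover \cite{Stover}. Doubles were used in the
study of double cosets by Niblo \cite{Niblo}. Our construction does not settle the following.

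\vspace{.3cm}
\noindent {\bf Question.} Can $H$ and $K$ in Theorem \ref{counter} be chosen so that all their finite index
subgroups are separable in $G$?

\section{Auxiliary facts}

Fix a finite generating set of a hyperbolic group $G$. We write $|x|$ for the word length and
$(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$ for the Gromov product based at the identity. Thus
$$|xy|=|x|+|y|-2(x^{-1}|y),\qquad (xy|x)=|x|-(x^{-1}|y).$$
Choose $\delta>0$ so that geodesic triangles in the Cayley graph are $\delta$-thin and
\begin{equation} \label{four} (x|z)\ge \min\{(x|y),(y|z)\}-\delta \quad\mbox{for all } x,y,z\in G.
\end{equation}
The {\it limit set} $\Lambda U$ of a subset $U\subseteq G$ consists of its accumulation points in the boundary
$\partial G$. The sets $\Lambda U$ and $\Lambda V$ are disjoint if and only if the products $(u|v)$, $u\in U$,
$v\in V$, are bounded.

A subgroup $A$ is {\it quasiconvex} if geodesics with endpoints in $A$ stay in a fixed neighborhood of $A$.
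Equivalently, $A$ is finitely generated and undistorted. Such a subgroup is hyperbolic, and a subgroup of $A$ is
quasiconvex in $A$ if and only if it is quasiconvex in $G$. It follows that the GFERF property passes to
quasiconvex subgroups and to finite index overgroups. The next facts are standard (see \cite{Short}, \cite{KS},
\cite{GMRS}, \cite{Swenson}).

\begin{lemma} \label{standard} Let $A$ and $B$ be quasiconvex subgroups of $G$.
\begin{itemize}
\item[(a)] $A\cap B$ is quasiconvex and $\Lambda(A\cap B)=\Lambda A\cap\Lambda B$.
\item[(b)] If $A$ is infinite, it has finite index in the stabilizer of $\Lambda A$. One has
$\Lambda A\subseteq\Lambda B$ if and only if $B$ virtually contains $A$.
\item[(c)] There is a finite set $T\subset G$ such that $\Lambda A\cap g\Lambda B\neq\emptyset$ implies $g\in ATB$.
\item[(d)] $A$ acts cocompactly on $\partial G\setminus\Lambda A$. If $|G:A|=\infty$, then $\Lambda A$ is nowhere dense.
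\end{itemize}
\end{lemma}

\begin{lemma} {\normalfont (\cite[Lemma 2.3]{Min})} \label{shortest} Let $A,B\le G$ be quasiconvex. The products
$(a^{-1}|b)$ are bounded, where $b\in B$ and $a\in A$ is a shortest element of $a(A\cap B)$.
\end{lemma}

The class of quasiconvex products is closed under multiplication, inversion, and left and right translations.

\begin{lemma} \label{closed} If $Z$ is a quasiconvex product and $D\le G$ is a quasiconvex GFERF subgroup, then
$Z\cap D$ is closed in $\mathcal{PT}(D)$.
\end{lemma}

\begin{proof} By the main theorem of \cite{hyp}, the intersection of two quasiconvex products in a hyperbolic group is
a finite union of quasiconvex products. If $fA_1\cdots A_t\subseteq D$, then $f\in D$ and all $A_i\le D$. Such a
set is separable in $D$ by \cite[Thm. 1.1]{Min}.
\end{proof}

We will use the local-to-global principle in the following well-known form.

\begin{lemma} \label{chain} Suppose $s_1,\dots,s_n\in G$ satisfy $(s_i^{-1}|s_{i+1})\le c$ for $1\le i<n$ and
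$|s_i|>2c+2\delta$ for $1<i<n$. Then $(s_i^{-1}|s_{i+1}\cdots s_n)\le c+\delta$ for $1\le i<n$.
\end{lemma}

\begin{proof} Use descending induction on $i$; the case $i=n-1$ is given. For $i<n-1$ set $w=s_{i+1}\cdots s_n$.
The induction hypothesis gives $(w|s_{i+1})\ge |s_{i+1}|-c-\delta>c+\delta$. Since $(s_i^{-1}|s_{i+1})\le c$,
inequality (\ref{four}) forces $(s_i^{-1}|w)\le c+\delta$.
\end{proof}

The next lemma allows one to replace a middle piece of an element without leaving a quasiconvex product.

\begin{lemma} \label{cut} Let $Q$ be a finite union of quasiconvex products and let $k\ge0$. There is a finite
family $\mathcal Z$ of quasiconvex products with the following property. If $xyz\in Q$ and
$|xyz|\ge|x|+|y|+|z|-k$, then $y\in Z$ and $xZz\subseteq Q$ for some $Z\in\mathcal Z$.
\end{lemma}

\begin{proof} We can assume that $Q=fA_1\cdots A_s$. Suppose that $uv=fa_1\cdots a_s$, where $a_i\in A_i$, and
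$|uv|\ge|u|+|v|-k$. Then $u$ is uniformly close to a geodesic from $1$ to $uv$. This geodesic lies in a uniform
neighborhood of the broken geodesic with vertices $1,f,fa_1,\dots,fa_1\cdots a_s$. By quasiconvexity,
$u=fa_1\cdots a_{i-1}ar$ for some $i$, some $a\in A_i$ and some $r$ whose length is bounded in terms of $Q$ and $k$.
Thus
$$u\in Q'=fA_1\cdots A_ir,\qquad v\in Q''=r^{-1}A_i\cdots A_s,\qquad Q'Q''=Q,$$
and there are only finitely many possibilities for the pair $(Q',Q'')$.

Apply this to $u=x$, $v=yz$, and then apply it to $u=y$, $v=z$ with $Q''$ in place of $Q$. We obtain $Q=Q'ZQ'''$,
where $x\in Q'$, $y\in Z$, $z\in Q'''$ and $Z$ belongs to a fixed finite family.
\end{proof}

\begin{lemma} \label{finite} Let $J,A\le G$ be quasiconvex and let $\Phi\subseteq\partial G\setminus\Lambda J$ be
compact. Then only finitely many of the sets $j\Lambda A$, $j\in J$, meet $\Phi$.
\end{lemma}

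\begin{proof} The compact sets $\Phi$ and $J\cup\Lambda J$ are disjoint, so all geodesic rays from $J$ to $\Phi$
meet a fixed ball. A ray from $j$ to a point of $j\Lambda A$ stays uniformly close to $jA$. Therefore all cosets $jA$
with $j\Lambda A\cap\Phi\ne\emptyset$ meet a fixed ball.
\end{proof}

\section{Proofs of Theorems \ref{thick} and \ref{absorb}}

Let $J\le G$ be a quasiconvex subgroup and let $\F$ be a family of limit sets of quasiconvex GFERF subgroups.
We call the pair $(J,\F)$ {\it admissible} if
\begin{itemize}
\item $\F$ is a finite union of $J$-orbits, and no member of $\F$ is contained in $\Lambda J$;
\item for any $X,Y\in\F$, either $X\cap Y\subseteq\Lambda J$ or $X\cap Y\in\F$.
\end{itemize}
Our aim is to enlarge $J$ so as to decrease the number of orbits.

Fix an admissible pair with $\F\neq\emptyset$, and a finite union $Q$ of quasiconvex products with
$J\cap Q=\emptyset$. Let $\Phi$ be a compact set with $J\Phi=\partial G\setminus\Lambda J$. By Lemma \ref{finite},
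only finitely many members of $\F$ meet $\Phi$. Any finite chain in $\F$ has a $J$-translate whose smallest member
meets $\Phi$. Hence chains have bounded length, and $\F$ has a minimal member $\Delta$. By admissibility,
\begin{equation} \label{minimal} \mbox{every member of $\F$ which meets $\Delta\setminus\Lambda J$ contains $\Delta$.}
\end{equation}
Let $D$ be the stabilizer of $\Delta$ in $G$ and put $I=J\cap D$. By Lemma \ref{standard}, $D$ is a quasiconvex GFERF
subgroup, $\Lambda D=\Delta$ and $|D:I|=\infty$. If $j\in J\setminus I$, then $j\Delta$ is a minimal member of $\F$
different from $\Delta$. Therefore
\begin{equation} \label{malnormal} \Delta\cap j\Delta\subseteq\Lambda J\quad\mbox{for all } j\in J\setminus I.
\end{equation}
Let $S=S^{-1}$ be the set of all $d\in D$ which are shortest in their double cosets $IdI$.

\begin{lemma} \label{products} We have $\Lambda S\subseteq\Delta\setminus\Lambda J$, and there is $c_0\ge0$ such that
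for all $d,d'\in S$
$$(d|j)\le c_0 ~\mbox{ if } j\in J,\qquad (d|jd')\le c_0 ~\mbox{ if } j\in J\setminus I.$$
\end{lemma}

\begin{proof} The first bound comes from Lemma \ref{shortest}, and it implies the claim about $\Lambda S$. Suppose that
$(d_n|j_nd_n')\to\infty$, where $d_n,d_n'\in S$ and $j_n\in J\setminus I$. After passing to a subsequence, either
$|j_n|\to\infty$ or $j_n=j$ is constant. In the first case $(j_nd_n'|j_n)=|j_n|-(j_n^{-1}|d_n')\to\infty$, so
$(d_n|j_n)\to\infty$ by (\ref{four}), contrary to the first bound. In the second case $\Lambda S$ meets $j\Lambda S$,
contrary to (\ref{malnormal}).
\end{proof}

For a finite index normal subgroup $N$ of $D$ set $J_N=\langle J,N\rangle$. We say that a statement holds {\it for deep
$N$} if it holds for all such $N$ contained in a certain finite index subgroup of $D$. Let $R(N)$ be the least length of
an element of $IN\setminus I$. Since $I$ is separable in $D$, the number $R(N)$ exceeds any given constant for deep $N$.
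We put $k=4c_0+4\delta$ and assume from now on that $R(N)>2k$.

Every $w\in J_N$ can be written as
\begin{equation} \label{normal} w=j_0d_1j_1\cdots d_lj_l,\qquad j_i\in J,\quad d_i\in IN.
\end{equation}
Take $l=l(w)$ as small as possible. Then $d_i\notin I$ for all $i$, and $j_i\notin I$ for $0<i<l$. Moving elements of
$I$ into the neighboring factors, we can arrange that all $d_i\in S$. Such an expression will be called a {\it normal
form} of $w$. In it $|d_i|\ge R(N)$, and its inverse is a normal form of $w^{-1}$. If $l\ge1$, we write
$w_1=j_1d_2\cdots d_lj_l$, so that $w=j_0d_1w_1$.

\begin{lemma} \label{length} Every normal form with $l\ge1$ satisfies
\begin{align}
|w|&\ge |j_0|+|d_1|+|w_1|-k, \label{first}\\
|w|&\ge \sum_{i=0}^l|j_i|+\sum_{i=1}^l(|d_i|-k). \label{all}
\end{align}
The subgroup $J_N$ is quasiconvex.
\end{lemma}

\begin{proof} Put $s_i=j_{i-1}d_i$ for $1\le i\le l$, and $s_{l+1}=j_l$. By Lemma \ref{products}, for $i\le l$
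$$|s_i|\ge|j_{i-1}|+|d_i|-2c_0,\qquad (s_i^{-1}|d_i^{-1})\ge|d_i|-c_0>c_0+\delta,\qquad (d_i^{-1}|s_{i+1})\le c_0.$$
So $(s_i^{-1}|s_{i+1})\le c_0+\delta$ by (\ref{four}). Lemma \ref{chain} applies with $c=c_0+\delta$ and gives
$$|s_i\cdots s_{l+1}|\ge |j_{i-1}|+|d_i|+|s_{i+1}\cdots s_{l+1}|-k,\qquad 1\le i\le l.$$
This proves (\ref{first}) and (\ref{all}). As $|d_i|-k\ge|d_i|/2$, the total length of the factors in (\ref{normal})
is at most $2|w|$. The subgroups $J$ and $IN$ are finitely generated and undistorted, hence so is $J_N$.
\end{proof}

\begin{lemma} \label{avoid} $J_N\cap Q=\emptyset$ for deep $N$.
\end{lemma}

\begin{proof} Let $\mathcal Z$ be the family given by Lemma \ref{cut} for $Q$ and $k$; it does not depend on $N$.
If $Z\in\mathcal Z$ is disjoint from $I$, then $1\notin IZ$. By Lemma \ref{closed}, for deep $N$ we have
$N\cap IZ=\emptyset$, that is, $IN\cap Z=\emptyset$. Thus, for deep $N$, each member of $\mathcal Z$ meeting $IN$ also
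meets $I$.

Suppose $w\in J_N\cap Q$, with $l(w)$ least possible. Then $l(w)\ge1$, because $J\cap Q=\emptyset$. By (\ref{first})
there is $Z\in\mathcal Z$ with $d_1\in Z$ and $j_0Zw_1\subseteq Q$. Choose $e\in Z\cap I$. Then $j_0ew_1\in J_N\cap Q$
and $l(j_0ew_1)<l(w)$, a contradiction.
\end{proof}

Below, $x\gtrsim y$ means that $y-x$ is bounded above by a constant independent of $N$ and $w$. For instance,
Lemma \ref{products} and (\ref{first}) give
\begin{equation} \label{start} (j_0d_1|j_0)\gtrsim|j_0|,\qquad (j_0d_1|w)\gtrsim|j_0|+|d_1|.
\end{equation}
Fix a finite set $\mathcal R$ of quasiconvex subgroups whose limit sets represent the $J$-orbits in $\F$.
The next lemma shows that passing to $J_N$ creates no new intersections.

\begin{lemma} \label{nonew} The following holds for deep $N$. If $A,B\in\mathcal R$, $w\in J_N$ and
$\Lambda A\cap w\Lambda B\ne\emptyset$, then $w\in(A\cap J_N)\,J\,(B\cap J_N)$.
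\end{lemma}

\begin{proof} We use induction on $l=l(w)$, the case $l=0$ being trivial. Let $l\ge1$. By Lemma \ref{standard}(c),
$w=atb$, where $a\in A$, $b\in B$ and $|t|$ is uniformly bounded. From (\ref{all}) we get
$$(a|w)+(b^{-1}|w^{-1})\ge|w|-|t|\gtrsim \bigl(|j_0|+\tfrac12|d_1|\bigr)+\bigl(|j_l|+\tfrac12|d_l|\bigr).$$
Replacing $(A,w,B)$ by $(B,w^{-1},A)$ if necessary, we can assume that $(a|w)\gtrsim|j_0|+\frac12|d_1|$. Then
(\ref{four}) and (\ref{start}) yield
$$(a|j_0)\gtrsim|j_0|,\qquad (a|j_0d_1)\gtrsim|j_0|+\tfrac12|d_1|.$$
By the first inequality, $j_0$ is uniformly close to a geodesic from $1$ to $a$, and hence to $A$. So the coset
$j_0^{-1}A$ belongs to a finite family $\mathcal E$ of cosets, independent of $N$ and $w$. Moving the base point to $j_0$
changes a Gromov product by at most $|j_0|$, so the second inequality gives
\begin{equation} \label{overlap} (j_0^{-1}a|d_1)\gtrsim \tfrac12R(N).
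\end{equation}
The Gromov products of elements of $S$ with elements of those cosets in $\mathcal E$ whose limit sets miss
$\Lambda S$ are bounded. Therefore, for deep $N$, (\ref{overlap}) implies that $j_0^{-1}\Lambda A$ meets
$\Lambda S\subseteq\Delta\setminus\Lambda J$. As $j_0^{-1}\Lambda A\in\F$, it contains $\Delta$ by (\ref{minimal}).
Consequently $D\cap j_0^{-1}Aj_0$ has finite index in $D$. This subgroup is determined by the coset
$j_0^{-1}A\in\mathcal E$, so only finitely many such subgroups occur, and a deep $N$ lies in all of them.

Now write $d_1=ne$ with $n\in N$, $e\in I$. Then $a_1=j_0nj_0^{-1}\in A\cap J_N$. The element $a_1^{-1}w=j_0ew_1$
satisfies the assumptions of the lemma and $l(a_1^{-1}w)<l$, so the induction hypothesis applies.
\end{proof}

\begin{lemma} \label{index} If $\Lambda J$ and $\Delta$ are nowhere dense, then $|G:J_N|=\infty$ for deep $N$.
\end{lemma}

\begin{proof} Since $(jd|j)\ge|j|-c_0$ for $j\in J$, $d\in S$, we have $\Lambda(JS)\subseteq\Lambda J\cup J\Delta$.
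By Baire's theorem there is a point $\xi\in\partial G$ outside of this set. Take a sequence $v_m\to\xi$ in $G$ and a
constant $c_1$ with $(x|v_m)\le c_1$ for all $m$ and all $x\in JS$; note that $J\subseteq JS$. For deep $N$, (\ref{start})
shows that $(j_0d_1|w)>c_1+\delta$ for each $w\in J_N\setminus J$. Hence $(w|v_m)\le c_1+\delta$ by (\ref{four}).
Thus $\xi\notin\Lambda J_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorb}] Assume 2). If $J\le C$ is quasiconvex and $g\in C\setminus J$, take
$Q=\{g\}$. Then $C\cap J^*$ is a finite index subgroup of $C$ containing $J$ but not $g$. So $C$ is GFERF.

Assume 1), and let $J$ and $Q$ be given. Let $\F$ consist of those finite intersections of the sets $j\Lambda C$, $j\in J$,
which are not contained in $\Lambda J$. By Lemma \ref{standard}(a) they are limit sets of quasiconvex GFERF subgroups.
Each of them has a $J$-translate meeting a fixed compact subset of $\partial G\setminus\Lambda J$, so by Lemma
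\ref{finite} they form finitely many $J$-orbits. Thus $(J,\F)$ is admissible.

Given any admissible pair $(J,\F)$ with $\F\neq\emptyset$ and $J\cap Q=\emptyset$, construct $J_N$ as above, with $N$ deep.
It is quasiconvex and disjoint from $Q$ by Lemmas \ref{length} and \ref{avoid}. Set
$$\F_N=\{wX~|~w\in J_N,~X\in\F,~X\not\subseteq\Lambda J_N\}.$$
Since $\Delta=\Lambda N\subseteq\Lambda J_N$, the number of $J_N$-orbits in $\F_N$ is smaller than the number of $J$-orbits
in $\F$. The intersection of two members of $\F_N$ is a $J_N$-translate of a set $\Lambda A\cap w\Lambda B$, where
$A,B\in\mathcal R$ and $w\in J_N$. Suppose it is not contained in $\Lambda J_N$. By Lemma \ref{nonew} it is then a
$J_N$-translate of $\Lambda A\cap j\Lambda B$ for some $j\in J$. The latter set is not contained in
$\Lambda J_N\supseteq\Lambda J$, so it belongs to $\F$ and to $\F_N$. Therefore $(J_N,\F_N)$ is admissible.

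After finitely many steps we reach a pair $(J^*,\emptyset)$ with $J\le J^*$ and $J^*\cap Q=\emptyset$. The set $\Lambda C$
belongs to the current family as long as it is not contained in the limit set of the current subgroup. Hence
$\Lambda C\subseteq\Lambda J^*$, and $J^*$ virtually contains $C$.

Finally, all members of our families lie in translates of $\Lambda C$. So if $J$ and $C$ have infinite index, Lemmas
\ref{standard}(d) and \ref{index} allow us to keep the index infinite at each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}] Let $g\notin P=G_1\cdots G_s$, and put $Q=Pg^{-1}$, $J_0=\{1\}$.
Enumerate the quasiconvex GFERF subgroups of $G$ as $C_1,C_2,\dots$. Theorem \ref{absorb} provides quasiconvex subgroups
$J_0\le J_1\le J_2\le\dots$, all disjoint from $Q$, such that $J_n$ virtually contains $C_n$. Their union $U$ is thick
and $Ug\cap P=\emptyset$.
\end{proof}

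\begin{proof}[Proof of Corollary \ref{envelope}] The set $Q=FP^{-1}$ is a finite union of quasiconvex products, and it is
disjoint from $J_1=G_1$. Suppose that $J_{i-1}$ is quasiconvex, $J_{i-1}\cap Q=\emptyset$ and
$G_1\cdots G_{i-1}\subseteq J_{i-1}T_{i-1}$, with $T_{i-1}$ finite. Apply Theorem \ref{absorb} successively to the subgroups
$tG_it^{-1}$, $t\in T_{i-1}$. We get a quasiconvex subgroup $J_i\ge J_{i-1}$, disjoint from $Q$, such that each $tG_i$ lies
in finitely many right cosets of $J_i$. Then the same is true of $G_1\cdots G_i$. For $J=J_s$ we obtain $JP=JT$ with $T$
finite, and $F\cap JP=\emptyset$ because $J\cap Q=\emptyset$. The claim about the index follows from the last sentence of
Theorem \ref{absorb}.
\end{proof}

\section{Proof of Theorem \ref{counter}}

We first find a non-separable product of three separable surface subgroups in a lattice of $PU(2,1)$. Doubling the
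lattice along the middle factor will then reduce the number of factors to two.

Put $\zeta=e^{2\pi i/5}$, $\OO=\Z[\zeta]$, $\tau=(1+\sqrt5)/2$ and $\tau'=(1-\sqrt5)/2$. Define a Hermitian form $h$ on
$\C^3$, linear in the first variable, by
$$h(e_i,e_i)=2,\qquad h(e_i,e_j)=-\tau\quad (i\ne j).$$
Its eigenvalues are $2+\tau$, $2+\tau$, $2-2\tau$. So $h$ has signature $(2,1)$, and it becomes positive definite when
$\tau$ is replaced by $\tau'$.

The negative lines in $\C^3$ form the complex hyperbolic plane $\B$, whose group of holomorphic automorphisms is $PU(h)$.
We recall some facts from \cite[Ch. 3]{Goldman}. If $h(u,u)=1$, the negative lines orthogonal to $u$ form a convex
subset of $\B$, called the {\it complex geodesic} with {\it polar vector} $u$. It is the fixed set of the reflection
$1-2\pi_u$, where $\pi_u(x)=h(x,u)u$. Every holomorphic involution of $\B$ fixing a curve pointwise is such a reflection.
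Two distinct complex geodesics with polar vectors $u,u'$ meet in a single point, are asymptotic, or lie at a positive
distance, according as $\tr(\pi_u\pi_{u'})=|h(u,u')|^2$ is less than, equal to, or greater than $1$. If they meet at $q$,
then the product of the two reflections acts on the tangent space ${\rm Hom}(q,q^\perp)$ with trace
\begin{equation} \label{trace} 4|h(u,u')|^2-2.
\end{equation}

Let $\Gamma\le PU(h)$ be a torsion-free cocompact lattice. A {\it polygon} in $\Gamma\backslash\B$ is a sequence of smooth
connected compact complex curves $Y_1,\dots,Y_n$ together with points $p_i\in Y_i\cap Y_{i+1}$, indices being taken
modulo $n$. The points need not be distinct. The polygon {\it lifts} to a covering space if there are components
$\tilde Y_i$ of the preimages of the $Y_i$ and points $\tilde p_i\in\tilde Y_i\cap\tilde Y_{i+1}$ lying over the $p_i$.

For any polygon one can choose components $M_i\subset\B$ of the preimages of the $Y_i$, and points
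$q_i\in M_i\cap M_{i+1}$ over $p_i$ for $1\le i<n$. Choose also $q\in M_1$ and $q'\in M_n$ over $p_n$. Define $g\in\Gamma$
by $gq'=q$, and let $A_i$ be the stabilizer of $M_i$ in $\Gamma$.

\begin{lemma} \label{polygon} The polygon lifts to $\B$ if and only if $g\in A_1\cdots A_n$. It lifts to all finite
coverings if and only if $g$ lies in the closure of $A_1\cdots A_n$ in $\mathcal{PT}(\Gamma)$.
\end{lemma}

\begin{proof} It suffices to show that, for a normal subgroup $N$ of $\Gamma$, the polygon lifts to $N\backslash\B$ exactly
when $g\in NA_1\cdots A_n$. Given a lift, apply a deck transformation to make $\tilde Y_1$ the image of $M_1$. The points of
$M_i$ over a given point of $Y_i$ form one $A_i$-orbit. So we successively find $a_i\in A_i$ such that $\tilde p_i$ and
$\tilde Y_{i+1}$ are the images of $a_1\cdots a_iq_i$ and $a_1\cdots a_iM_{i+1}$, for $i<n$. The point $\tilde p_n$ is the
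image of $a_1\cdots a_nq'$ for some $a_n\in A_n$, and also of $aq$ for some $a\in A_1$. As $\Gamma$ acts freely,
$ag\in Na_1\cdots a_n$. Conversely, if $g\in Na_1\cdots a_n$, the same formulas define a lift.
\end{proof}

Let $\Gamma_0$ be the group of matrices in $SL_3(\OO)$ which preserve $h$ and are congruent to $1$ modulo $3$. It is a
cocompact lattice in $SU(h)$ by \cite{BHC}, and it is torsion-free by Minkowski's lemma. Thus $\Gamma_0$ embeds in $PU(h)$ and
$X=\Gamma_0\backslash\B$ is a smooth projective surface.

Let $L_i$ be the complex geodesic with polar vector $e_i/\sqrt2$, $i=1,2,3$. The corresponding reflection
$x\mapsto x-h(x,e_i)e_i$ has entries in $\OO$. Hence it normalizes $\Gamma_0$ and induces an involution $\rho_i$ of $X$. The
image $Y_i$ of $L_i$ is a component of the fixed set of $\rho_i$. So it is a smooth compact curve, and $L_i$ is a component of
its preimage. Since $\tau<2$, the geodesics $L_i$ and $L_{i+1}$ meet transversally in a point; let $p_i\in X$ be its image.
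We have obtained a triangle $(Y_i,p_i)_{i=1,2,3}$ in $X$ which lifts to $\B$. By (\ref{trace}), the differential of
$\rho_i\rho_{i+1}$ at $p_i$ has trace $\tau^2-2$.

Choose a field automorphism $\sigma$ of $\C$ with $\sigma(\tau)=\tau'$. Applying $\sigma$ to the coefficients of defining
equations, we get a surface $X^\sigma$ with involutions $\rho_i^\sigma$ and a triangle $(Y_i^\sigma,p_i^\sigma)$. By Hirzebruch's
proportionality and Yau's theorem \cite{Yau}, a smooth projective surface is covered by $\B$ if and only if its canonical
bundle is ample and its Chern numbers satisfy $c_1^2=3c_2$. These conditions are preserved by $\sigma$. Hence
$X^\sigma=\Gamma\backslash\B$ for a torsion-free cocompact lattice $\Gamma\le PU(h)$, which we fix from now on. It is a word
hyperbolic group.

\begin{rem} \label{galois} A polygon in $X$ lifts to all finite coverings of $X$ if and only if the conjugate polygon
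lifts to all finite coverings of $X^\sigma$. Indeed, by the Riemann existence theorem \cite[Exp. XII]{SGA}, finite coverings
of a projective variety are algebraic. So $\sigma$ matches the finite coverings of $X$ with those of $X^\sigma$. It gives
bijections on their points, which commute with the projections and are homeomorphisms for the Zariski topology. Finally,
a complex variety has the same connected components in the Zariski and in the classical topology.
\end{rem}

For the triangle $(Y_i^\sigma,p_i^\sigma)$ choose $M_1,M_2,M_3$ and $g\in\Gamma$ as before Lemma \ref{polygon}, and denote the
stabilizers of $M_1,M_2,M_3$ by $A,B,C$. Each component of the preimage of $Y_i^\sigma$ in $\B$ is fixed pointwise by a lift
of $\rho_i^\sigma$. This lift is an involution, hence a reflection, and the component is its complex geodesic. Thus $A$, $B$, $C$
are closed surface groups acting cocompactly on convex sets, so they are quasiconvex in $\Gamma$. The subgroup $A\cap B$ fixes
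the point $M_1\cap M_2$, so it is trivial, and so is $B\cap C$.

\begin{lemma} \label{triple} The element $g$ lies in the closure of $ABC$ in $\mathcal{PT}(\Gamma)$, but $g\notin ABC$.
\end{lemma}

\begin{proof} The triangle in $X$ lifts to $\B$, and therefore to every finite covering. The first claim now follows from
Remark \ref{galois} and Lemma \ref{polygon}.

Suppose $g\in ABC$. Then the triangle in $X^\sigma$ lifts to $\B$; let $v_1,v_2,v_3$ be polar vectors of the lifted sides. The
differential of $\rho_i^\sigma\rho_{i+1}^\sigma$ at $p_i^\sigma$ has trace $\sigma(\tau^2-2)=\tau'^2-2$. By (\ref{trace}),
$$|h(v_i,v_j)|=|\tau'|/2<1/2\quad\mbox{for } i\neq j.$$
Since $h(v_i,v_i)=1$, the Gram matrix of $v_1,v_2,v_3$ is strictly diagonally dominant, hence positive definite. This is
impossible for a form of signature $(2,1)$.
\end{proof}

The group $\Gamma$ acts faithfully by conjugation on the $9$-dimensional space $W={\rm End}(\C^3)$. Let $\pi_i\in W$ be the
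projection associated to a polar vector of $M_i$. Then $A,B,C$ are the stabilizers of $\pi_1,\pi_2,\pi_3$.

\begin{lemma} \label{double} The sets $A$, $B$, $C$, $AB$ and $CB$ are separable in $\Gamma$.
\end{lemma}

\begin{proof} A finitely generated subring of $\C$ is residually finite. Hence every level set of a matrix coefficient of the
representation $W$ is separable in $\Gamma$. In particular $A$, $B$ and $C$ are separable. By symmetry it remains to consider $AB$.

We start with the corresponding product in $\Gamma_0$. Let $A_0$ and $B_0$ be the stabilizers of $L_1$ and $L_2$. An element of
$A_0$ multiplies $e_1$ by an element of $\OO$ of modulus $1$. This is a root of unity congruent to $1$ modulo $3$, so it
equals $1$. Thus $A_0$ and $B_0$ are the stabilizers of the vectors $e_1$ and $e_2$. Suppose $\gamma\in\Gamma_0$ lies in the
closure of $A_0B_0$. By compactness $\gamma=\alpha\beta$, where $\alpha$ and $\beta$ belong to the closures of $A_0$ and $B_0$ in
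$SL_3(\hat\OO)$, $\hat\OO=\OO\otimes\hat\Z$. We have $\alpha e_1=e_1$ and $\alpha e_2=\gamma e_2$, and the vector $x=\alpha e_3$
satisfies the linear system
$$h(x,e_1)=-\tau,\qquad h(x,\gamma e_2)=-\tau,\qquad \det(e_1,\gamma e_2,x)=1$$
with coefficients in $\OO$. This system is non-singular over $\Q(\zeta)$, because the pair $e_1,\gamma e_2$ has the same
non-degenerate Gram matrix as $e_1,e_2$. So the entries of $x$ lie in $\Q(\zeta)\cap\hat\OO=\OO$. It follows that
$\alpha\in A_0$ and $\beta\in B_0$. Thus $A_0B_0$ is separable in $\Gamma_0$.

Now let $\gamma\in\Gamma$ lie in the closure of $AB$. The matrix coefficient $y\mapsto\tr(\pi_1y\pi_2y^{-1})$ equals
$\tau'^2/4<1$ on $AB$, and hence at $\gamma$. So $M_1$ and $\gamma M_2$ meet in a point $q$. Its image in $X^\sigma$ is $p^\sigma$
for some $p\in Y_1\cap Y_2$. By Lemma \ref{polygon}, applied with $q'=\gamma^{-1}q$, the bigon with sides
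$Y_1^\sigma,Y_2^\sigma$ and vertices $p_1^\sigma,p^\sigma$ lifts to all finite coverings. By Remark \ref{galois}, so does the bigon in
$X$ with sides $Y_1,Y_2$ and vertices $p_1,p$. As $A_0B_0$ is separable, the latter lifts to $\B$. Distinct complex geodesics
have at most one common point, so $p=p_1$. But a bigon with equal vertices obviously lifts to $\B$. Applying Lemma
\ref{polygon} in $X^\sigma$ again, we get $\gamma\in AB$.
\end{proof}

Let $\gamma\mapsto\gamma'$ be an isomorphism from $\Gamma$ to a copy $\Gamma'$, and set
$$G=\Gamma*_{B=B'}\Gamma',\qquad H=\langle A,A'\rangle,\qquad K_0=\langle C,C'\rangle,\qquad K=gK_0g^{-1}.$$
Since $A\cap B=C\cap B=\{1\}$, we have $H=A*A'$ and $K_0=C*C'$. Let $\phi:G\to\Gamma$ be the retraction sending $\gamma'$ to
$\gamma$. It shows that $H\cap\Gamma=A$ and $K_0\cap\Gamma=C$. Let $\mathcal T$ be the Bass--Serre tree of $G$, and let $\epsilon$ be
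its base edge, whose endpoints $v,v'$ have stabilizers $\Gamma,\Gamma'$.

\begin{lemma} \label{linear} The group $G$ is torsion-free, word hyperbolic and embeds in $GL_9(\C)$. The subgroups $H$ and
$K$ are quasiconvex.
\end{lemma}

\begin{proof} The curve $Y_2^\sigma$ is compact and embedded, so $M_2$ and $\gamma M_2$ lie at a positive distance whenever
$\gamma\in\Gamma\setminus B$. A non-trivial element of $\Gamma$ preserving both of them would have its axis in both. Hence $B$ is
malnormal. A double of a torsion-free hyperbolic group along a malnormal quasiconvex subgroup is torsion-free and hyperbolic
(\cite{BF}, \cite[Thm. 2]{KM}).

For linearity we conjugate one factor by a matrix with a transcendental entry, a classical method (cf. \cite{Shalen}).
Define $f\in W^*$ by $f(x)=\tr(\pi_2x)-\tr(x)$, and $E\in{\rm End}(W)$ by $E(x)=f(x)\pi_2$. Then $E$ commutes with $B$, $E^2=0$,
and $E\gamma E=f(\gamma\pi_2\gamma^{-1})E$. By the previous paragraph $f(\gamma\pi_2\gamma^{-1})>0$ for $\gamma\notin B$. Let $z$ be an
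indeterminate, and define a homomorphism $G\to GL_9(\C[z])$ by
$$\gamma\mapsto\gamma,\qquad \gamma'\mapsto(1+zE)\gamma(1-zE).$$
It is injective on $\Gamma$. Any other element has the form $\gamma_0\gamma_1'\gamma_2\cdots\gamma_{2m-1}'\gamma_{2m}$, where $m\ge1$ and
$\gamma_1,\dots,\gamma_{2m-1}\notin B$. In its image the coefficient of $z^{2m}$ is a non-zero multiple of $\gamma_0E\gamma_{2m}\ne0$.
So the homomorphism is injective. It remains injective after substituting for $z$ a complex number transcendental over the
countable field generated by all coefficients.

Generate $G$ by a finite generating set of $\Gamma$ together with its copy. By Lemmas \ref{shortest} and \ref{chain}, there is a
constant $c$ such that $|b_1ab_2|\ge|a|-c$ in $\Gamma$ for all $a\in A$, $b_1,b_2\in B$. As $A\cap B=\{1\}$, there is $\lambda>0$ such
that the distance from $B$ to $aB$ is at least $\lambda|a|$ for all $a\in A$. The retraction $\phi$ does not increase distances, so
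the same bound holds in $G$, both for $aB$ and for $a'B$. Take a reduced word $x=x_1\cdots x_n\in A*A'$. The edges
$x_1\cdots x_i\epsilon$, $0\le i\le n$, form a geodesic in $\mathcal T$. Therefore any path from $1$ to $x$ in the Cayley graph of $G$
visits the cosets $x_1\cdots x_iB$ in this order, and $|x|\ge\lambda\sum|x_i|$. Since $A$ is undistorted, so is $H$. The same argument
applies to $K_0$.
\end{proof}

\begin{lemma} \label{separable} The subgroups $H$ and $K$ are separable in $G$.
\end{lemma}

\begin{proof} We consider $H$; the proof for $K_0$ is identical. Let $y\in G\setminus H$. If $Hy$ meets $B$, then
$\phi(y)\notin A=\phi(H)$, and it suffices to use the separability of $A$.

Otherwise replace $y$ by an element of $Hy$ with the least number $n\ge1$ of syllables. Up to interchanging $\Gamma$ and $\Gamma'$,
we have $y=\gamma_1\gamma_2'\gamma_3\cdots$, where $\gamma_1,\dots,\gamma_n\notin B$ and, by minimality, $\gamma_1\notin AB$. By Lemma
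\ref{double} there is a finite index normal subgroup $N$ of $\Gamma$ such that $\gamma_1\notin ABN$ and $\gamma_i\notin BN$ for all $i$.
Define finite right $\Gamma$-sets $\Omega_1,\dots,\Omega_n$ and points $s_i,t_i\in\Omega_i$ by
$$\Omega_1=AN\backslash\Gamma,\qquad \Omega_{i+1}=\Omega_i\times(BN\backslash\Gamma),$$
$$s_1=AN,\qquad t_i=s_i\gamma_i,\qquad s_{i+1}=(t_i,BN).$$
By the choice of $N$, the orbits $s_iB$ and $t_iB$ are distinct. The points $t_i$ and $s_{i+1}$ have the same stabilizer in $B$.
So the disjoint union $\Omega$ of the $\Omega_i$ has a $B$-equivariant permutation $\theta$ which interchanges $t_ib$ and $s_{i+1}b$
for all $b\in B$, $i<n$, and fixes all other points. Letting $\gamma'$ act as $\theta\gamma\theta$, we get an action of $G$ on the finite
set $\Omega$. The subgroup $H$ fixes $s_1$, whereas $s_1y=t_n\ne s_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}] Since $HK=HgK_0g^{-1}$, by Lemmas \ref{linear} and \ref{separable} it remains to show
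that $HgK_0$ is not separable. We check that $g'$ lies in its closure but not in the set itself.

Let $\psi$ be a homomorphism from $G$ to a finite group. The elements $\gamma\in\Gamma$ with $\psi(\gamma)=\psi(\gamma')=1$ form a finite
index normal subgroup $N$ of $\Gamma$. By Lemma \ref{triple}, $g\in abcN$ for some $a\in A$, $b\in B$, $c\in C$. As $b'=b$,
$$\psi(g')=\psi(a'bc')=\psi(a'a^{-1}\cdot g\cdot c^{-1}c')\in\psi(HgK_0).$$

Now consider the subtrees $\mathcal T_1=H\epsilon$ and $\mathcal T_2=K_0\epsilon$ of $\mathcal T$. Both $\mathcal T_1$ and $g\mathcal T_2$ contain $v$,
and their sets of edges at $v$ are $A\epsilon$ and $gC\epsilon$. These sets are disjoint, because $g\notin ABC$. Hence
$\mathcal T_1\cap g\mathcal T_2=\{v\}$. By symmetry $\mathcal T_1\cap g'\mathcal T_2=\{v'\}$. If $g'\in xgK_0$ for some $x\in H$, then $x$ maps the first
intersection to the second. This is impossible, since $v$ and $v'$ lie in different $G$-orbits.
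\end{proof}

\begin{rem} \label{maln} One can make both factors malnormal. By Lemma \ref{standard}(c), the elements $x$ with
$H\cap xHx^{-1}\neq\{1\}$ form finitely many double cosets of $H$. As $H$ is separable, it is malnormal in some finite index
subgroup of $G$, and the same holds for $K$. Let $G_*$ be the intersection of these two finite index subgroups. Then
$H_*=H\cap G_*$ and $K_*=K\cap G_*$ are malnormal, quasiconvex and separable in $G_*$. Their product is not separable, because
$HK$ is a finite union of two-sided translates of $H_*K_*$.
\end{rem}

\end{document}
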